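\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hp}{\mathbb{H}_+}
\newcommand{\Hm}{\mathbb{H}_-}
\newcommand{\M}{\mathcal{M}_4}
\newcommand{\mon}{\triangleright}
\newcommand{\Gm}{\Gamma_{\triangleright}}
\newcommand{\Pm}{\Psi_{\triangleright}}
\newcommand{\as}{\mathrm{a}}
\newcommand{\TV}{d_{\mathrm{TV}}}

\begin{document}

\title{A Shannon--Stam inequality for monotone independence}
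\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an entropy and a Fisher information for monotone independence. The entropy is the large deviation rate of a bordered GUE matrix, vanishes exactly at the arcsine laws, and is related to the Fisher information by a de Bruijn identity. Our main result is that both quantities are subadditive under monotone convolution, and we find all cases of equality. We deduce an entropic central limit theorem with exact asymptotics, and a rate of convergence to the arcsine law in total variation. No symmetry or boundedness is assumed. The proof places monotone convolution in a family of convolutions which is stable under an Ornstein--Uhlenbeck flow.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent\textbf{Monotone entropy and Fisher information.}
Muraki \cite{Mu03} showed that there are five natural notions of independence: classical, free, Boolean, monotone, and anti-monotone, the last being the monotone one read in reverse order. Each of the first three has an entropy which comes from a large deviation principle, is extremal at the central limit law, and satisfies a Shannon--Stam inequality. We refer to \cite{St,Bl,ABBN} for the classical case and to \cite{V93,SV,V98,Sh} for the free case. The Boolean entropy was found by Pan \cite{P25}. Its information inequalities were proved for symmetric laws by C\'ebron and Pan \cite{CP}, and were extended in \cite{P26}. To our knowledge, no entropy was available for the two remaining notions. The purpose of this article is to provide one.

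Write $F_\mu$ for the reciprocal of the Cauchy transform of $\mu$. The law of a sum of monotone independent variables is the monotone convolution $\mu\mon\nu$, defined by $F_{\mu\mon\nu}=F_\mu\circ F_\nu$ \cite{Mu00}. The role of the Gaussian of variance $t$ is played by the arcsine law $\as_t$, for which $F_{\as_t}(z)=\sqrt{z^2-2t}$ \cite{Mu01}. Let $\M$ be the set of centered probability measures on $\R$ with positive variance and finite fourth moment. If $\mu\in\M$ has variance $t$, then
\[
F_\mu(z)=z-\int\frac{d\rho_\mu(x)}{z-x}
\]
for a unique positive measure $\rho_\mu$ of mass $t$. With $\Sigma(\rho)=\iint\log|x-y|\,d\rho(x)d\rho(y)$, we define the \emph{monotone entropy} and the \emph{monotone Fisher information}, relative to the arcsine law, by
\[
\Gm(\mu)=\frac12\Big(m_4(\mu)-\frac32t^2\Big)-\frac12\Big(\Sigma(\rho_\mu)-\Sigma(\rho_{\as_t})\Big),
\qquad
\Pm(\mu)=\int\big(\operatorname{Re}F_\mu(x+i0)\big)^2d\rho_\mu(x),
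\]
with $\Pm(\mu)=+\infty$ unless $\rho_\mu$ has a density in $L^3$. Both are non-negative and vanish only at the arcsine laws. Up to normalization they are Voiculescu's relative entropy and Fisher information, evaluated at $\rho_\mu$ instead of $\mu$. For this reason a large deviation principle, a de Bruijn identity, and log-Sobolev and Talagrand inequalities carry over from the free setting.

\medskip
\noindent\textbf{The Shannon--Stam inequality.}
What ties these functionals to monotone independence is our main result (Thm.~\ref{thm:main}): for all $\mu,\nu\in\M$,
\[
\Gm(\mu\mon\nu)\le\Gm(\mu)+\Gm(\nu)
\qquad\text{and}\qquad
\Pm(\mu\mon\nu)\le\Pm(\mu)+\Pm(\nu).
\]
When the right-hand side is finite, equality holds exactly when $\rho_\mu$ and $\rho_\nu$ are translates of $\rho_{\as_s}$ and $\rho_{\as_t}$ by the same amount, where $s,t$ are the two variances. Since $m_4-\frac32m_2^2$ is additive under $\mon$, the first inequality says that $\Sigma(\rho_\mu)-\Sigma(\rho_{\as_t})$ is superadditive under composition of the maps $F_\mu$. Both functionals are homogeneous of degree four. Hence, for monotone independent variables with laws in $\M$ and non-zero weights $\lambda_i$,
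\[
\Gm(\lambda_1X_1+\dots+\lambda_nX_n)\le\lambda_1^4\,\Gm(X_1)+\dots+\lambda_n^4\,\Gm(X_n).
\]

In the other three theories, the entropy inequality is derived from the Fisher one by adding Gaussian noise to each summand and collecting the noise terms. This step is not available here, because $\mon$ is not commutative and the two arcsine factors of $\mu\mon\as_s\mon\nu\mon\as_t$ cannot be brought together. We use a different flow, and allow it to change the convolution. Monotone convolution belongs to a family indexed by the non-negative matrices with $\alpha_{ij}+\alpha_{ji}=1$ for $i\neq j$. For every member of the family, the score of a sum is a conditional expectation of the scores of the summands (Thm.~\ref{thm:stam}). Moreover, the free Ornstein--Uhlenbeck flow on $\rho_\mu$ sends each member to another one (Prop.~\ref{prop:flow}). These two facts are the core of the paper. They also give a free counterpart of the inequality, whose Boolean limit is the additivity of the squared Stein discrepancy of \cite{CP} (Cor.~\ref{cor:all}).

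\medskip
\noindent\textbf{Entropic central limit theorem.}
Let $\mu\in\M$ have variance $1$, and let $\mu_n$ be the dilation of $\mu^{\mon n}$ by $1/\sqrt n$. We prove (Thm.~\ref{thm:CLT}) that either $\Gm(\mu_n)=+\infty$ for all $n$, or
\[
\frac{m_3(\mu)^2}{2n}\le\Gm(\mu_n)\le\frac{\Gm(\mu)}{n}\quad\text{for all }n,
\qquad\text{and}\qquad
\Gm(\mu_n)=\frac{m_3(\mu)^2}{2n}+o\Big(\frac1n\Big).
\]
The same holds for $\frac12\Pm$. The third moment also governs the leading term in the classical and free theorems \cite{BCG,CG}, whereas the Boolean rate is $\log n/n$ \cite{P26}. For monotone convolution, the weak central limit theorem is settled in \cite{Wa}, and Berry--Esseen bounds in Kolmogorov distance are given in \cite{ASW}. When $\Pm(\mu)$ is finite, we obtain convergence in total variation at rate $O(n^{-1/5})$ (Cor.~\ref{cor:BE}).

The analogy with the other theories has two limits. First, we prove that $\Gm(\mu_n)$ decreases along multiples, and at every sufficiently large step when $m_3(\mu)\ne0$, but we do not prove that it decreases at every step. Second, our inequality is not of entropy power type: one summand of infinite entropy can make the entropy of the sum infinite.

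\subsection*{Organisation of the paper}
Section~\ref{sec:ent} introduces $\Gm$ and $\Pm$ and establishes their functional inequalities. Section~\ref{sec:sums} defines the family of convolutions and proves the Blachman--Stam and Shannon--Stam inequalities. Section~\ref{sec:clt} treats the central limit theorem.

\subsection*{Notations}
We write $\Hp,\Hm$ for the open upper and lower half-planes. For a finite signed measure $\eta$, we set $G_\eta(z)=\int(z-x)^{-1}d\eta(x)$ for $z\in\Hp$, and we denote by $m_k(\eta)$ its $k$-th moment and by $D_\lambda\eta$ its image under $x\mapsto\lambda x$. For a probability measure $\mu$, we put $F_\mu=1/G_\mu$ and $K_\mu(z)=z-F_\mu(z)$. The Boolean power $\mu^{\uplus\vartheta}$ has transform $\vartheta K_\mu$. We abbreviate $\as=\as_1$ and $\TV(\mu,\nu)=\sup_B|\mu(B)-\nu(B)|$. The following facts are standard \cite{Ma,MS,Ga}.

\begin{enumerate}
\item[(N1)] An analytic map $g:\Hp\to\Hm$ with $iy\,g(iy)\to t\in(0,\infty)$ as $y\to\infty$ is the Cauchy transform of a positive measure of mass $t$.
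\item[(N2)] The relation $F_\mu(z)=z-m-G_\rho(z)$ is a bijection between probability measures $\mu$ of mean $m$ and variance $t$ and positive measures $\rho$ of mass $t$. When $m=0$ we write $\rho=\rho_\mu$. Then $m_2(\rho_\mu)=m_4(\mu)-t^2$, and $m_1(\rho_\mu)=m_3(\mu)$ if this is finite.
\item[(N3)] For a finite positive measure $\eta$, the limit $G_\eta(x+i0)$ exists almost everywhere, and $-\frac1\pi\operatorname{Im}G_\eta(x+i0)$ is the density of the absolutely continuous part of $\eta$. The set where $|G_\eta(x+i0)|>\lambda$ has Lebesgue measure at most $C\eta(\R)/\lambda$.
\item[(N4)] If $\eta=r\,dx$ with $r\in L^1\cap L^3$ real, then $G_\eta$ is in the Hardy spaces $H^2$ and $H^3$, with norm at most $C\|r\|_3$ in the latter. Its boundary value is $u-i\pi r$, where $u(x)=\mathrm{p.v.}\int(x-y)^{-1}d\eta(y)$. As $G_\eta^2$ and $G_\eta^3$ belong to $H^1$, the first is the Cauchy transform of $2ur\,dx$ and the second has integral zero. The latter gives
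\begin{equation}\label{eq:cube}
\int u^2r\,dx=\frac{\pi^2}{3}\int r^3dx.\tag{0.1}
\end{equation}
\end{enumerate}

We also use the Markov kernels of subordination theory \cite{Bi98}. Let $\omega(z)=z-G_\eta(z)$ with $\eta$ finite and positive. By (N2), there is for each $y\in\R$ a probability measure $P_\omega(y,\cdot)$ with Cauchy transform $1/(\omega-y)$. It has mean $y$ and variance $\eta(\R)$, and it depends continuously on $y$. For every finite signed measure $\nu$,
\begin{equation}\label{eq:kernel}
G_{\nu P_\omega}=G_\nu\circ\omega.\tag{0.2}
\end{equation}
If $Y$ has law $\nu$, if $X$ has conditional law $P_\omega(Y,\cdot)$ and if $f\in L^1(\nu)$, then $(f\nu)P_\omega$ has density $x\mapsto\E[f(Y)\mid X=x]$ with respect to $\nu P_\omega$.

\section{The monotone entropy}\label{sec:ent}

In this section $\mu\in\M$ has variance $t$, and we write $\rho=\rho_\mu$ and $K=K_\mu=G_\rho$.

\subsection{Entropy and Fisher information}
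The measure $\rho_{\as_t}=\frac1\pi\sqrt{(2t-x^2)_+}\,dx$ has second moment $t^2/2$, and $\Sigma(\rho_{\as_t})=\frac{t^2}2\log\frac t2-\frac{t^2}4$. The formula of the introduction can therefore be written as follows.

\begin{definition}
The \emph{monotone entropy} of $\mu$ is
\[
\Gm(\mu):=\frac12m_2(\rho)-\frac12\Sigma(\rho)+\frac{t^2}{4}\log\frac t2-\frac{3t^2}{8}\in(-\infty,+\infty].
\]
\end{definition}

It is finite exactly when $\rho$ has finite logarithmic energy. This holds for the semicircle and uniform laws, and fails for finitely supported laws. Like the free and Boolean entropies, it counts microstates.

\begin{proposition}[Large deviations]
Let $\Lambda$ be the diagonal matrix of the eigenvalues of a random $N\times N$ Hermitian matrix with density proportional to $\exp(-N\operatorname{Tr}M^2)$, and let $v=N^{-1/2}(1,\dots,1)^T$. The spectral measure of
$\big(\begin{smallmatrix}0&v^T\\ v&\Lambda\end{smallmatrix}\big)$
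at the first basis vector satisfies a large deviation principle at speed $N^2$ in the weak topology. The rate function is $2\Gm$ on the laws of $\M$ with variance $1$, and $+\infty$ elsewhere.
\end{proposition}

\begin{proof}
By the Schur complement formula, the spectral measure is the law $\mu$ for which $\rho_\mu$ is the empirical measure of $\Lambda$. By \cite{BAG}, this empirical measure satisfies a large deviation principle at speed $N^2$ with good rate function $m_2(\rho)-\Sigma(\rho)-\frac34-\frac12\log2$, understood as $+\infty$ if $m_2(\rho)=+\infty$. The map $\rho_\mu\mapsto\mu$ is injective and weakly continuous on probability measures, so the contraction principle applies.
\end{proof}

The arcsine law is characterized by the equation $F_\mu^2=z^2-2t$. We measure the defect in this equation by
\[
\Delta_\mu(z):=\tfrac12\big(z^2-2t-F_\mu(z)^2\big)=zK(z)-\tfrac12K(z)^2-t .
\]

\begin{definition}
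A real function $\xi\in L^2(\rho)$ is the \emph{score} of $\mu$ if $\Delta_\mu=G_{\xi\rho}$. The \emph{monotone Fisher information} is $\Pm(\mu):=\int\xi^2d\rho$ if the score exists, and $+\infty$ otherwise.
\end{definition}

The score is unique by Stieltjes inversion. Since $zK-t=G_{x\rho}$, the function $x-\xi$ is a multiple of the conjugate variable of $\rho/t$ in the sense of \cite{V98}. The next lemma is thus a known fact on conjugate variables \cite[Ch.~8]{MS}, of which we recall the proof.

\begin{lemma}\label{lem:fisher}
The score exists if and only if $\rho$ has a density $r\in L^3$. In that case $\xi(x)=\operatorname{Re}F_\mu(x+i0)$, $\int\xi\,d\rho=m_3(\mu)$, and
\begin{equation}\label{eq:fisher}
\Pm(\mu)=m_2(\rho)-t^2+\frac{\pi^2}{3}\|r\|_3^3 .
\end{equation}
\end{lemma}

\begin{proof}
With $h=x-\xi$, the defining relation reads $K^2=2G_{h\rho}$, with $h\in L^2(\rho)$. Suppose that it holds. Write $K(x+iy)=u_y(x)-i\pi r_y(x)$, so that $r_y=C_y*\rho$ with $C_y(x)=y/\pi(x^2+y^2)$. Taking imaginary parts gives $u_yr_y=C_y*(h\rho)$, hence $u_y^2r_y\le C_y*(h^2\rho)$ by Cauchy--Schwarz. By \eqref{eq:cube} we get $\frac{\pi^2}3\|r_y\|_3^3\le\int h^2d\rho$ for all $y>0$. Thus $\rho$ has a density in $L^3$.

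Conversely, if $r\in L^3$, then (N4) shows that $h=\operatorname{Re}K(\cdot+i0)$ satisfies the relation and that $\int h^2d\rho=\frac{\pi^2}3\|r\|_3^3$. Letting $z\to i\infty$ in $z^2K^2=2z\int h\,d\rho+2zG_{xh\rho}$ gives $\int h\,d\rho=0$ and $\int xh\,d\rho=t^2/2$. The two formulas follow.
\end{proof}

The score is a constant $\beta$ if and only if $\Delta_\mu=\beta K$, that is,
\[
F_\mu(z)=\beta+\sqrt{(z-\beta)^2-2t}.
\]
We denote this law by $\as_{t,\beta}$. Its measure $\rho$ is the translate of $\rho_{\as_t}$ by $\beta$, and
\begin{equation}\label{eq:extremal}
\as_{s,\beta}\mon\as_{t,\beta}=\as_{s+t,\beta},\qquad 2\Gm(\as_{t,\beta})=\Pm(\as_{t,\beta})=t\beta^2 .
\end{equation}
From $\rho_{D_\lambda\mu}=\lambda^2D_\lambda\rho$ we also obtain, for $\lambda\ne0$,
\begin{equation}\label{eq:scaling}
\Gm(D_\lambda\mu)=\lambda^4\Gm(\mu),\qquad\Pm(D_\lambda\mu)=\lambda^4\Pm(\mu).
\end{equation}

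We now introduce the flow that links the two quantities. For $\theta\ge0$ we always write
\[
q=e^{-\theta},\qquad c=\tfrac12(1-q^2).
\]
Let $\sigma_s$ be the centered semicircle law of variance $s$. We define $\mu^\theta\in\M$ by
\[
\rho_{\mu^\theta}=\rho^\theta:=t\,\big(D_q(\rho/t)\boxplus\sigma_{ct}\big),
\]
and we put $K^\theta=K_{\mu^\theta}$. Up to a dilation and a Boolean power, this is the semigroup of Belinschi and Nica \cite{BN}. It preserves the variance and commutes with dilations. The measure $\rho^\theta$ tends weakly to $\rho$ as $\theta\to0$ and to $\rho_{\as_t}$ as $\theta\to\infty$, and
\begin{equation}\label{eq:moments}
m_1(\rho^\theta)=q\,m_1(\rho),\qquad m_2(\rho^\theta)=q^2m_2(\rho)+ct^2 .
\end{equation}

\begin{lemma}\label{lem:pastur}
Let $\theta>0$ and $w\in\Hp$. Then $K^\theta(w)$ is the only solution $g\in\Hm$ of
\begin{equation}\label{eq:pastur}
g=\int\frac{d\rho(y)}{w-cg-qy},
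\end{equation}
and $|K^\theta(w)|^2\le t/c$. In particular $\rho^\theta$ has a density $r^\theta\le\pi^{-1}\sqrt{t/c}$.
\end{lemma}

\begin{proof}
That $K^\theta(w)$ solves \eqref{eq:pastur} is the subordination equation for free convolution with a semicircle law \cite{Bi97}. For any solution in $\Hm$, imaginary parts give
\[
c\int\frac{d\rho(y)}{|w-cg-qy|^2}=\frac{c|\operatorname{Im}g|}{\operatorname{Im}w+c|\operatorname{Im}g|}<1 .
\]
The bound follows by Cauchy--Schwarz. If $g\ne g'$ are two solutions, subtracting the equations gives $1=c\int(w-cg-qy)^{-1}(w-cg'-qy)^{-1}d\rho(y)$, which Cauchy--Schwarz rules out.
\end{proof}

The following identity is a form of Voiculescu's \cite{V93}. We prove it because our measures need not have compact support.

\begin{theorem}[de Bruijn identity]\label{thm:deBruijn}
For all $T\ge0$, we have $\Gm(\mu^T)=\int_T^\infty\Pm(\mu^\theta)\,d\theta$ in $[0,+\infty]$.
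\end{theorem}

\begin{proof}
Let $\nu_s=(\rho/t)\boxplus\sigma_s$. Its Cauchy transform $G_s$ solves $\partial_sG_s=-G_s\partial_zG_s$ \cite{V93,Bi97}. Fix $y>0$ and set
\[
p_{s,y}=C_y*\nu_s,\qquad U_s(x)=\int\log|x+iy-x'|\,d\nu_s(x').
\]
Integrating the equation from $i\infty$ gives $U_{s'}(x)-U_s(x)=-\frac12\int_s^{s'}\operatorname{Re}\big(G_\tau(x+iy)^2\big)d\tau$. The quantity $\int U_sp_{s',y}\,dx=\iint\log|x-x'+2iy|\,d\nu_s(x)d\nu_{s'}(x')$ is symmetric in $s$ and $s'$. Hence $E_y(s):=\int U_sp_{s,y}\,dx$ satisfies
\[
E_y(s')-E_y(s)=\int(U_{s'}-U_s)(p_{s',y}+p_{s,y})\,dx .
\]
As $|G_\tau(x+iy)|\le1/y$ and $s\mapsto p_{s,y}$ is continuous in $L^1$, the function $E_y$ is Lipschitz, and by \eqref{eq:cube}
\[
E_y'(s)=-\int\operatorname{Re}\big(G_s(x+iy)^2\big)p_{s,y}(x)\,dx=\frac{2\pi^2}{3}\|p_{s,y}\|_3^3 .
\]
As $y\downarrow0$, $E_y(s)$ decreases to $\Sigma(\nu_s)$, and for $s>0$ the norm $\|p_{s,y}\|_3$ increases to $\|p_s\|_3$, where $p_s$ is the bounded density of $\nu_s$. By monotone convergence,
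\[
\Sigma(\nu_{s'})-\Sigma(\nu_s)=\frac{2\pi^2}3\int_s^{s'}\|p_\tau\|_3^3\,d\tau,\qquad 0\le s<s',
\]
where both sides may be infinite if $s=0$.

Now $\rho^\theta=tD_q\nu_s$ with $s=\frac t2(q^{-2}-1)$. Thus $ds=tq^{-2}d\theta$, $\Sigma(\rho^\theta)=t^2(\Sigma(\nu_s)-\theta)$ and $\|r^\theta\|_3^3=t^3q^{-2}\|p_s\|_3^3$. Together with \eqref{eq:moments}, this gives for $T<T'$
\[
\Sigma(\rho^{T'})-\Sigma(\rho^T)=\int_T^{T'}\Big(\frac{2\pi^2}3\|r^\theta\|_3^3-t^2\Big)d\theta,
\qquad
m_2(\rho^T)-m_2(\rho^{T'})=\int_T^{T'}\big(2m_2(\rho^\theta)-t^2\big)d\theta .
\]
By \eqref{eq:fisher}, half the sum of these identities is $\Gm(\mu^T)-\Gm(\mu^{T'})=\int_T^{T'}\Pm(\mu^\theta)d\theta$. Finally, the measures $\rho^{T'}$ with $T'\ge1$ have uniformly bounded densities and second moments. So $\log|x-y|$ is uniformly integrable for them, $\Sigma(\rho^{T'})\to\Sigma(\rho_{\as_t})$, and $\Gm(\mu^{T'})\to0$.
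\end{proof}

\begin{corollary}[Cram\'er--Rao inequality]\label{cor:CR}
We have $\Pm(\mu)\ge m_3(\mu)^2/t$ and $\Gm(\mu)\ge m_3(\mu)^2/2t$. Each of $\Pm(\mu)$ and $\Gm(\mu)$ vanishes if and only if $\mu=\as_t$.
\end{corollary}

\begin{proof}
The first bound is Cauchy--Schwarz applied to $\int\xi\,d\rho=m_3(\mu)$. The second follows from it by Theorem~\ref{thm:deBruijn} and \eqref{eq:moments}. The score is zero exactly for $\as_t$. If $\Gm(\mu)=0$, then $\mu^\theta=\as_t$ for almost every $\theta$, and we let $\theta\to0$.
\end{proof}

\subsection{Functional inequalities}
The first two inequalities are those of Biane--Speicher \cite{BS} and Biane--Voiculescu \cite{BV}, read on $\rho$. The derivation of the second from the first is due to Otto and Villani \cite{OV}.

\begin{proposition}[LSI and Talagrand inequality]\label{prop:LSI}
We have $2\Gm(\mu)\le\Pm(\mu)$. If $t=1$, then
\begin{equation}\label{eq:talagrand}
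W_2(\rho_\mu,\rho_{\as})\le\int_0^\infty\sqrt{\Pm(\mu^\theta)}\,d\theta\le\sqrt{2\Gm(\mu)} .
\end{equation}
\end{proposition}

\begin{proof}
Put $\omega=z-cK^\theta$. By \eqref{eq:pastur} we have $K(\omega/q)=qK^\theta$, and therefore
\[
\Delta_\mu(\omega/q)=(z-cK^\theta)K^\theta-\tfrac12q^2(K^\theta)^2-t=\Delta_{\mu^\theta}.
\]
Suppose that $\mu$ has a score $\xi$. Let $Y$ have law $\rho/t$ and let $X$ have conditional law $P_\omega(qY,\cdot)$. By \eqref{eq:kernel}, these two identities say that $X$ has law $\rho^\theta/t$ and that $\E[q\xi(Y)\mid X]$ is the score of $\mu^\theta$. Hence $\Pm(\mu^\theta)\le e^{-2\theta}\Pm(\mu)$, and Theorem~\ref{thm:deBruijn} gives the first inequality.

Since $K^\theta(z)=tq^{-1}G_s(z/q)$, the equation for $G_s$ becomes $\partial_\theta K^\theta=\partial_z\Delta_{\mu^\theta}$. By Stieltjes inversion this is the continuity equation $\partial_\theta\rho^\theta=\partial_x(\xi^\theta\rho^\theta)$ for $\theta>0$, where $\xi^\theta$ is the score of $\mu^\theta$. For $t=1$, \cite[Thm.~8.3.1]{AGS} then bounds $W_2(\rho^T,\rho^{T'})$ by $\int_T^{T'}\|\xi^\theta\|_{L^2(\rho^\theta)}d\theta$. We let $T\to0$ and $T'\to\infty$, using the lower semicontinuity of $W_2$. For the last inequality, the LSI gives, wherever $\Gm(\mu^\theta)>0$,
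\[
\sqrt{\Pm(\mu^\theta)}\le\frac{\Pm(\mu^\theta)}{\sqrt{2\Gm(\mu^\theta)}}=-\frac{d}{d\theta}\sqrt{2\Gm(\mu^\theta)}
\]
almost everywhere, and the integrand vanishes once $\Gm(\mu^\theta)=0$.
\end{proof}

The Fisher information also controls the law $\mu$ itself, in a strong sense.

\begin{proposition}[Pinsker-type inequality]\label{prop:pinsker}
There is an absolute constant $C$ such that, if $t=1$ and $\Pm(\mu)<\infty$,
\[
\|K_\mu(\cdot+i0)-K_{\as}(\cdot+i0)\|_{L^3(\R)}\le C\,\Pm(\mu)^{1/3}
\qquad\text{and}\qquad
\TV(\mu,\as)\le C\,\Pm(\mu)^{1/5}.
\]
\end{proposition}

\begin{proof}
Write $\Psi=\Pm(\mu)$, $F_\mu(x+i0)=\xi+iv$ with $v=\pi r$, and $v_0=\sqrt{(2-x^2)_+}$. Using $\int r=1$ and $\int v_0^3=3\pi/2$, formula \eqref{eq:fisher} can be rearranged as
\[
\Psi=\int(x^2-2)_+\,r\,dx+\frac1{3\pi}\int(v-v_0)^2(v+2v_0)\,dx .
\]
Thus $\|v-v_0\|_3^3\le3\pi\Psi$, and (N4) gives the first bound.

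Let $J=(-\sqrt2,\sqrt2)$, $B=\{x\in J:v\ge v_0/2\}$ and $e=|v-v_0|+|\xi|\mathbf 1_B$. As $\int\xi^2v=\pi\Psi$,
\[
\int_Je^2v_0\le2\int(v-v_0)^2v_0+4\int\xi^2v\le7\pi\Psi .
\]
Let $p$ be the density of the absolutely continuous part of $\mu$, and let $p_0=1/\pi v_0$ be that of $\as$ on $J$. On $B$ we have $\pi|p-p_0|\le|(\xi+iv)^{-1}-(iv_0)^{-1}|\le2e/v_0^2$. On $J\setminus B$ we have $\pi p_0\le2e/v_0^2$. For $0<\varepsilon\le1$, Cauchy--Schwarz now yields
\[
\TV(\mu,\as)=\int_J(p_0-p)_+\le\as(v_0<\varepsilon)+\frac2\pi\Big(7\pi\Psi\int_{v_0\ge\varepsilon}v_0^{-5}\Big)^{1/2}\le C\big(\varepsilon+\Psi^{1/2}\varepsilon^{-3/2}\big).
\]
We may assume $0<\Psi\le1$, and we take $\varepsilon=\Psi^{1/5}$.
\end{proof}

\section{Information-theoretic properties}\label{sec:sums}

In this section $\mu_1,\dots,\mu_n\in\M$ have variances $t_1,\dots,t_n$, and $\rho_i=\rho_{\mu_i}$.

\subsection{A family of convolutions}

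\begin{definition}
Let $A=(\alpha_{ij})$ be an $n\times n$ matrix with non-negative entries and zero diagonal. A probability measure $\mu$ is an \emph{$A$-sum} of $\mu_1,\dots,\mu_n$ if there are analytic maps $g_i:\Hp\to\Hm$ such that
\begin{equation}\label{eq:Asum}
K_\mu=\sum_ig_i,\qquad g_i=K_{\mu_i}\circ\omega_i,\qquad\omega_i(z)=z-\sum_j\alpha_{ij}g_j(z).
\end{equation}
The matrix $A$ is \emph{balanced} if $\alpha_{ij}+\alpha_{ji}=1$ for all $i\ne j$.
\end{definition}

The monotone convolution $\mu_1\mon\cdots\mon\mu_n$ is an $A$-sum for the balanced matrix $\alpha_{ij}=\mathbf 1_{i<j}$: take $\omega_n(z)=z$ and $\omega_i=F_{\mu_{i+1}}\circ\cdots\circ F_{\mu_n}$. The anti-monotone one corresponds to the transpose. Boolean convolution corresponds to $A=0$, and free convolution to $\alpha_{ij}=1$ for $i\neq j$, by subordination \cite{BB}. The choice $\alpha_{ij}=\frac12$ gives one of the deformed free convolutions of Bo\.zejko and Wysocza\'nski \cite{BW}. Systems of this kind also occur in the work of Lenczewski \cite{Le} and of Jekel and Liu \cite{JL}. We shall not need any existence or uniqueness result for \eqref{eq:Asum}.

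Let $\mu$ be an $A$-sum. Since $\operatorname{Im}\omega_i(z)\ge\operatorname{Im}z$, we have $|g_i(z)|\le t_i/\operatorname{Im}z$. Hence $\omega_i(iy)=iy+O(1/y)$, and by (N1) the map $g_i$ is the Cauchy transform of a positive measure of mass $t_i$. The kernels $P_i:=P_{\omega_i}$ are therefore defined, and \eqref{eq:kernel} gives
\begin{equation}\label{eq:rho}
g_i=G_{\rho_iP_i},\qquad\rho_\mu=\sum_i\rho_iP_i .
\end{equation}
This resembles the ``replace one'' formula for the free zero bias \cite{GK}. From the mean and variance of the kernels, we see that $\mu\in\M$ has variance $t=\sum_it_i$, and that
\begin{equation}\label{eq:momentsum}
m_1(\rho_\mu)=\sum_im_1(\rho_i),\qquad m_2(\rho_\mu)=\sum_im_2(\rho_i)+\sum_{i,j}\alpha_{ij}t_it_j .
\end{equation}

The next proposition replaces the commutation of the noise with the sum.

\begin{proposition}\label{prop:flow}
Let $\mu$ be an $A$-sum of $\mu_1,\dots,\mu_n$ and let $\theta\ge0$. Then $\mu^\theta$ is an $A^\theta$-sum of $\mu_1^\theta,\dots,\mu_n^\theta$, where $A^\theta$ has zero diagonal and
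\[
\alpha^\theta_{ij}=e^{-2\theta}\alpha_{ij}+\tfrac12(1-e^{-2\theta}),\qquad i\ne j.
\]
If $A$ is balanced, so is $A^\theta$.
\end{proposition}

\begin{proof}
Assume $\theta>0$. Put $\zeta(z)=q^{-1}(z-cK_{\mu^\theta}(z))\in\Hp$, and define
\[
g_i^\theta=q^{-1}g_i\circ\zeta,\qquad\omega_i^\theta(z)=z-\sum_{j\neq i}(c+q^2\alpha_{ij})g_j^\theta(z)\in\Hp .
\]
Equation \eqref{eq:pastur} for $\mu$ says that $K_{\mu^\theta}=q^{-1}K_\mu\circ\zeta=\sum_ig_i^\theta$. It follows that
\[
q\,\omega_i(\zeta)=z-c\sum_jg_j^\theta-q^2\sum_{j\ne i}\alpha_{ij}g_j^\theta=\omega_i^\theta-cg_i^\theta .
\]
Consequently
\[
g_i^\theta=q^{-1}K_{\mu_i}(\omega_i(\zeta))=\int\frac{d\rho_i(y)}{\omega_i^\theta-cg_i^\theta-qy}.
\]
This is \eqref{eq:pastur} for $\mu_i$ at the point $w=\omega_i^\theta(z)$. By the uniqueness in Lemma~\ref{lem:pastur}, $g_i^\theta=K_{\mu_i^\theta}\circ\omega_i^\theta$. The last assertion is the identity $q^2+2c=1$.
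\end{proof}

\subsection{The Blachman--Stam inequality}
The classical and free proofs \cite{St,Bl,V98} express the score of a sum as a conditional expectation. We show that this is possible for every balanced matrix. In the monotone case, identity \eqref{eq:cocycle} below is the telescoping of $F_\mu^2-z^2$ used in \cite{Wa,ASW}.

\begin{theorem}[Blachman--Stam inequality]\label{thm:stam}
Let $A$ be balanced and let $\mu$ be an $A$-sum of $\mu_1,\dots,\mu_n$. Assume that each $\mu_i$ has a score $\xi_i$. Let $Y_i$ have law $\rho_i/t_i$ and let $X_i$ have conditional law $P_i(Y_i,\cdot)$. Then
\begin{equation}\label{eq:stam}
\Pm(\mu)\le\sum_it_i\,\E\Big[\E\big[\xi_i(Y_i)\mid X_i\big]^2\Big]\le\sum_i\Pm(\mu_i).
\end{equation}
If $n=2$, $\alpha_{12}>0$ and $\Pm(\mu)=\Pm(\mu_1)+\Pm(\mu_2)$, then $\mu_1=\as_{t_1,\beta}$ and $\mu_2=\as_{t_2,\beta}$ for some $\beta\in\R$.
\end{theorem}

\begin{proof}
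We have $\Delta_{\mu_i}\circ\omega_i=zg_i-\sum_{j\ne i}\alpha_{ij}g_ig_j-\frac12g_i^2-t_i$. Summing over $i$ and using $\alpha_{ij}+\alpha_{ji}=1$,
\begin{equation}\label{eq:cocycle}
\sum_i\Delta_{\mu_i}\circ\omega_i=z\sum_ig_i-\frac12\Big(\sum_ig_i\Big)^2-t=\Delta_\mu .
\end{equation}
By \eqref{eq:kernel}, $\Delta_\mu$ is thus the Cauchy transform of $\sum_i(\xi_i\rho_i)P_i$. Let $I$ be an independent index equal to $i$ with probability $t_i/t$, and put $(Y,X)=(Y_I,X_I)$. By \eqref{eq:rho}, $X$ has law $\rho_\mu/t$. The measure $\sum_i(\xi_i\rho_i)P_i$ has a density $\xi$ with respect to $\rho_\mu$, given by
\[
\xi(X)=\E\big[\xi_I(Y)\mid X\big].
\]
So $\xi$ is the score of $\mu$. Conditioning first on $(I,X)$ and then on $X$, Jensen's inequality gives \eqref{eq:stam}.

Suppose that equality holds, with $n=2$ and $\alpha_{12}>0$. Then $\xi_I(Y)=\xi(X)$ almost surely. By Lemma~\ref{lem:fisher}, $\rho_\mu$ is absolutely continuous, and hence so is $\rho_2P_2$. By (N3), $\rho_2P_2$ is equivalent to Lebesgue measure on the set $E$ where $g_2(x+i0)$ exists and lies in $\Hm$. In particular $E$ has positive measure. For $x\in E$ we have $\omega_1(x+i0)\in\Hp$. So for every $y$, the absolutely continuous part of $P_1(y,\cdot)$ has density
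\[
\frac1\pi\,\frac{\operatorname{Im}\omega_1(x+i0)}{|\omega_1(x+i0)-y|^2}>0\qquad\text{on }E .
\]
On the event $I=1$, we deduce that $\xi_1(y)=\xi(x)$ for almost every $(y,x)\in\R\times E$ with respect to $\rho_1\otimes dx$. Hence both sides are almost everywhere equal to a constant $\beta$. On the event $I=2$, the law of $X$ is equivalent to Lebesgue measure on $E$, so $\xi_2(Y)=\xi(X)=\beta$. Both scores are thus equal to $\beta$.
\end{proof}

\subsection{The Shannon--Stam inequality}

\begin{theorem}[Shannon--Stam inequality]\label{thm:main}
Let $A$ be balanced and let $\mu$ be an $A$-sum of $\mu_1,\dots,\mu_n\in\M$. Then $\Gm(\mu)\le\sum_i\Gm(\mu_i)$. In particular, for all $\mu_1,\mu_2\in\M$,
\[
\Gm(\mu_1\mon\mu_2)\le\Gm(\mu_1)+\Gm(\mu_2),\qquad\Pm(\mu_1\mon\mu_2)\le\Pm(\mu_1)+\Pm(\mu_2).
\]
In either inequality, if the right-hand side is finite, equality holds if and only if $\mu_1=\as_{t_1,\beta}$ and $\mu_2=\as_{t_2,\beta}$ for some $\beta\in\R$.
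\end{theorem}

\begin{proof}
By Proposition~\ref{prop:flow} and Theorem~\ref{thm:stam}, for every $\theta\ge0$,
\begin{equation}\label{eq:flowstam}
\Pm(\mu^\theta)\le\sum_i\Pm(\mu_i^\theta).
\end{equation}
Integrating over $\theta$ and using Theorem~\ref{thm:deBruijn} proves the entropy inequality.

The laws $\as_{t_i,\beta}$ give equality by \eqref{eq:extremal}, and the converse for $\Pm$ is in Theorem~\ref{thm:stam}. Suppose that equality holds for $\Gm$, with finite values. Then \eqref{eq:flowstam} is an equality for almost every $\theta>0$. As $\alpha_{12}^\theta>0$, we get $\mu_i^\theta=\as_{t_i,\beta(\theta)}$ for these $\theta$ and $i=1,2$. By \eqref{eq:moments}, $\beta(\theta)=q\,m_3(\mu_1)/t_1$. It remains to let $\theta\to0$.
\end{proof}

With \eqref{eq:scaling}, this gives the weighted inequality of the introduction. It also gives an exponential decay along the monotone Ornstein--Uhlenbeck process, whichever side the noise is put on: if $\mu\in\M$ and $\theta>0$, then
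\[
\Gm\big(D_q\mu\mon\as_{1-q^2}\big)\le e^{-4\theta}\,\Gm(\mu)\qquad\text{and}\qquad\Gm\big(\as_{1-q^2}\mon D_q\mu\big)\le e^{-4\theta}\,\Gm(\mu).
\]

The same theorem covers the four non-classical notions of independence at once. For $\vartheta>0$ and $\mu\in\M$ of variance $t$, set
\[
\Gamma_\vartheta(\mu):=\frac1\vartheta\Gm(\mu^{\uplus\vartheta})=\frac12m_2(\rho_\mu)-\frac\vartheta2\Sigma(\rho_\mu)+\frac{\vartheta t^2}4\log\frac{\vartheta t}2-\frac{3\vartheta t^2}8,
\]
and let $\Gamma_0(\mu):=\frac12m_2(\rho_\mu)$.

\begin{corollary}\label{cor:all}
Let $\vartheta\ge0$ and suppose that $\alpha_{ij}+\alpha_{ji}=\vartheta$ for all $i\neq j$. Then every $A$-sum $\mu$ of $\mu_1,\dots,\mu_n$ satisfies $\Gamma_\vartheta(\mu)\le\sum_i\Gamma_\vartheta(\mu_i)$.
\end{corollary}

\begin{proof}
If $\vartheta>0$, replacing $g_i$ by $\vartheta g_i$ shows that $\mu^{\uplus\vartheta}$ is an $(A/\vartheta)$-sum of the $\mu_i^{\uplus\vartheta}$, and $A/\vartheta$ is balanced. If $\vartheta=0$, use \eqref{eq:momentsum}.
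\end{proof}

The values $\vartheta=0,1,2$ correspond to Boolean, monotone and free convolution. The functional $\Gamma_\vartheta$ then vanishes exactly at the Rademacher, arcsine and semicircle laws, respectively. For variance $1$, $2\Gamma_0(\mu)=m_4(\mu)-1$ is the square of the Boolean Stein discrepancy of \cite{CP}. Note that $\Gamma_0$ and $\Gamma_2$ differ from the entropies of Pan and of Voiculescu, which are computed on $\mu$.

\section{The monotone central limit theorem}\label{sec:clt}

From now on $\mu\in\M$ has variance $1$, $m_3=m_3(\mu)$, and $\mu_n=D_{1/\sqrt n}(\mu^{\mon n})$. By \eqref{eq:momentsum} we have $m_3(\mu_n)=m_3/\sqrt n$. By \eqref{eq:flowstam} and \eqref{eq:scaling},
\begin{equation}\label{eq:flowCLT}
\Pm\big((\mu_n)^\theta\big)\le\frac1n\Pm(\mu^\theta),\qquad\theta\ge0 .
\end{equation}

\subsection{Entropic CLT}

\begin{theorem}[Entropic central limit theorem]\label{thm:CLT}
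If $\Gm(\mu)=+\infty$, then $\Gm(\mu_n)=+\infty$ for all $n$. Otherwise:
\begin{enumerate}
\item for all $n,k\ge1$, we have $\Gm(\mu_{kn})\le\Gm(\mu_n)/k$ and
$\dfrac{m_3^2}{2n}\le\Gm(\mu_n)\le\dfrac{\Gm(\mu)}n$;
\item $n\,\Gm(\mu_n)\to m_3^2/2$ as $n\to\infty$;
\item if $m_3\ne0$, then $\Gm(\mu_{n+1})<\Gm(\mu_n)$ for all sufficiently large $n$.
\end{enumerate}
All these statements remain true with $\Gm$ replaced by $\frac12\Pm$.
\end{theorem}

Both bounds in (1) are attained by $\mu=\as_{1,\beta}$. For the limit, we show that the kernel attached to one summand forgets its starting point when the other summand is large.

\begin{lemma}\label{lem:forget}
Let $\theta\ge0$ be such that $\Pm(\mu^\theta)<\infty$, and put
\[
d_n(\theta)=\Pm\big((\mu^{\mon(n+1)})^\theta\big)-\Pm\big((\mu^{\mon n})^\theta\big).
\]
Then $d_n(\theta)\le\Pm(\mu^\theta)$ and $\limsup_{n}d_n(\theta)\le e^{-2\theta}m_3^2$.
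\end{lemma}

\begin{proof}
Let $N=n+1$. By Proposition~\ref{prop:flow}, $(\mu^{\mon N})^\theta$ is a sum of $\mu^\theta$ and $(\mu^{\mon n})^\theta$ for a balanced matrix with $\alpha_{12}=\alpha:=\frac12(1+q^2)$. Let $g_1,g_2$ be the associated maps, and let $Q_n$ be the kernel of $\omega_1=z-\alpha g_2$. Let $\xi$ be the score of $\mu^\theta$, let $Y$ have law $\rho^\theta$, and let $X_n$ have conditional law $Q_n(Y,\cdot)$. By \eqref{eq:stam},
\begin{equation}\label{eq:increment}
d_n(\theta)\le\E[Z_n^2]\le\Pm(\mu^\theta),\qquad Z_n:=\E[\xi(Y)\mid X_n].
\end{equation}
We shall prove that $Z_n$ converges in $L^2$ to $m:=\E[\xi(Y)]=qm_3$.

Set $\tilde g_i(z)=N^{-1/2}g_i(N^{1/2}z)$. Then $\tilde g_1+\tilde g_2=K_{(\mu_N)^\theta}$. By \eqref{eq:flowCLT} and Proposition~\ref{prop:pinsker}, the boundary values of this sum converge in $L^3$ to those of $K_{\as}$. The function $\tilde g_1$ is the Cauchy transform of a positive measure of mass $1/N$, so its boundary values tend to $0$ in measure by (N3). Hence, in measure on $J=(-\sqrt2,\sqrt2)$,
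\[
x-\alpha\tilde g_2(x+i0)\longrightarrow(1-\alpha)x+i\alpha\sqrt{2-x^2}.
\]
Fix $y\in\R$. The measure $D_{1/\sqrt N}Q_n(y,\cdot)$ has Cauchy transform $1/(z-\alpha\tilde g_2(z)-y/\sqrt N)$. So the density $k_n$ of its absolutely continuous part converges in measure on $J$ to
\[
k(x)=\frac1\pi\,\frac{\alpha\sqrt{2-x^2}}{(1-\alpha)^2x^2+\alpha^2(2-x^2)} .
\]
The function $k$ is a probability density on $J$. For $\alpha=1$ it is the arcsine density. For $\alpha<1$ it is the density of $\as^{\uplus\alpha}$, whose reciprocal Cauchy transform $(1-\alpha)z+\alpha\sqrt{z^2-2}$ is continuous and non-zero on the closed half-plane and real on $\R\setminus J$. Let $\kappa_n=D_{\sqrt N}(k\,dx)$, which does not depend on $y$. By dominated convergence,
\[
\TV\big(Q_n(y,\cdot),\kappa_n\big)=\int_J(k-k_n)_+\,dx\longrightarrow0 .
\]

Now $\E|Z_n-m|$ is the total variation norm of $((\xi-m)\rho^\theta)Q_n$. As $\int(\xi-m)\,d\rho^\theta=0$, we may subtract $\kappa_n$ from the kernel, and we get
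\[
\E|Z_n-m|\le2\int|\xi(y)-m|\,\TV\big(Q_n(y,\cdot),\kappa_n\big)\,d\rho^\theta(y)\longrightarrow0 .
\]
Since $Z_n^2\le\E[\xi(Y)^2\mid X_n]$, the variables $Z_n^2$ are uniformly integrable. Thus $\E[Z_n^2]\to m^2$, and \eqref{eq:increment} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CLT}]
For monotone convolution the last kernel in \eqref{eq:rho} is the identity, so $\rho_{\mu^{\mon n}}\ge\rho_\mu$. If $\rho_\mu$ has infinite logarithmic energy, or has no density in $L^3$, the same is true of $\rho_{\mu^{\mon n}}$. This proves the first assertion, for $\Gm$ and for $\Pm$.

Statement (1) follows from Theorem~\ref{thm:main}, \eqref{eq:scaling} and Corollary~\ref{cor:CR}, together with $(\mu_n)_k=\mu_{kn}$.

Assume $\Gm(\mu)<\infty$, and let $\gamma_n=\Gm(\mu^{\mon n})=n^2\Gm(\mu_n)$. By Theorem~\ref{thm:deBruijn}, $\gamma_{n+1}-\gamma_n=\int_0^\infty d_n(\theta)\,d\theta$. By Lemma~\ref{lem:forget}, the integrands are bounded above by the integrable function $\Pm(\mu^\theta)$. Fatou's lemma gives
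\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}\,(\gamma_{n+1}-\gamma_n)\le\int_0^\infty e^{-2\theta}m_3^2\,d\theta=\frac{m_3^2}2 .
\end{equation}
On the other hand $\gamma_n/n\ge m_3^2/2$ by (1). Averaging \eqref{eq:limsup} proves (2). If $m_3\ne0$, then for large $n$ we have $\gamma_{n+1}-\gamma_n<m_3^2\le2\gamma_n/n$. Hence $\gamma_{n+1}<(1+1/n)^2\gamma_n$, which is (3).

For $\frac12\Pm$, the analogue of \eqref{eq:limsup} is Lemma~\ref{lem:forget} with $\theta=0$, and the rest of the argument is unchanged.
\end{proof}

\subsection{Berry--Esseen inequalities}
The second estimate below requires no regularity of $\mu$. It parallels the Boolean Wasserstein bound of \cite{CP}, but concerns the measures $\rho_{\mu_n}$.

\begin{corollary}[Berry--Esseen bounds]\label{cor:BE}
For all $n\ge1$,
\[
\TV(\mu_n,\as)\le C\Big(\frac{\Pm(\mu)}n\Big)^{1/5}
\qquad\text{and}\qquad
\frac{|m_3|}{\sqrt n}\le W_2(\rho_{\mu_n},\rho_{\as})\le\frac{\sqrt{m_4(\mu)-1}+2^{-1/2}}{\sqrt n}.
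\]
\end{corollary}

\begin{proof}
The first bound is Proposition~\ref{prop:pinsker} combined with \eqref{eq:flowCLT}. The lower bound on $W_2$ compares the means. For $\theta>0$, \eqref{eq:cube} and Lemma~\ref{lem:pastur} give
\[
\frac{4\pi^2}3\|r^\theta\|_3^3=\int|K^\theta(x+i0)|^2\,d\rho^\theta(x)\le\frac1c .
\]
By \eqref{eq:fisher} and \eqref{eq:moments}, it follows that
\[
\Pm(\mu^\theta)\le q^2\big(m_4(\mu)-1\big)+c-1+\frac1{4c}=q^2\big(m_4(\mu)-1\big)+\frac{q^4}{2(1-q^2)} .
\]
Hence $\int_0^\infty\sqrt{\Pm(\mu^\theta)}\,d\theta\le\sqrt{m_4(\mu)-1}+2^{-1/2}$. We conclude by applying \eqref{eq:talagrand} to $\mu_n$ and using \eqref{eq:flowCLT}.
\end{proof}

\section*{Conclusion and outlook}
Each of the five natural notions of independence now has an entropy which comes from large deviations, singles out the central limit law, and satisfies a Shannon--Stam inequality. In the monotone case the inequality is strong enough to give the rate $1/n$ in the central limit theorem directly.

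Three questions are left open. The first is whether $\Gm(\mu_{n+1})\le\Gm(\mu_n)$ for every $n$. The leave-one-out arguments of \cite{ABBN,Sh} do not seem to apply, since removing a summand changes the kernels of those that precede it. The second is the optimal rate in total variation; we do not expect the exponent $1/5$ to be the best one. The third is the case of several variables, where a substitute for identity \eqref{eq:cocycle} has to be found.

\end{document}
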